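# The zero-temperature random tiling transition in three dimensions is a finite-size effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study icosahedral rhombohedron tilings whose energy is the variance of the vertices in orthogonal space. In simulations by Ebinger, Roth and Trebin the sheet susceptibility of this model grew with sample size and shifted to lower temperatures, which was read as a transition at $T=0$. We solve the low-temperature regime rigorously. The ideal tiling minimizes the variance in the thermodynamic limit. The free energy is analytic at small $T>0$, and the specific heat is $\pi^2\sqrt5\,T/(8\tau^3)+O(T^2)$. In an approximant of side $L$ the susceptibility is asymptotic to $3\sqrt5/2+\chi_1/(LT^3)$, with explicit $\chi_1$, down to temperatures of order $(\ln L)/L$. Its peak therefore diverges and moves to zero, but in the infinite system it stays finite as $T\to0$.

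## 1 Introduction

A tiling model with an energy interpolates between an ideal quasicrystal at $T=0$ and a random tiling at $T=\infty$. The basic question is whether a phase transition separates the two. When the energy counts violations of the alternation condition, simulations find one at positive temperature [3,4].

Ebinger, Roth and Trebin [1,2] used the variance in orthogonal space as the energy. Their specific heat did not diverge, while their susceptibility suggested a transition at $T=0$. To our knowledge this model has been treated only by simulation. Rigorous low-temperature results on quasicrystals, such as that of Miękisz and Taati [5] in four dimensions, concern different Hamiltonians.

We derive the specific heat and the susceptibility of the periodic ensemble of [1], uniformly in the sample size. The theorem in Section 5 proves the divergence with size and shows that it comes from a single degree of freedom, the center of mass in orthogonal space.

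Throughout, $c$ and $C$ denote positive constants independent of size and temperature.

## 2 Random tiling characterization

Let $\tau=(1+\sqrt5)/2$. The cubic approximant of generation $n$ is built from the Fibonacci numbers $p=F_n$, $q=F_{n-1}$, their ratio $\theta=p/q$, and the projections

$$
A=\frac1{\sqrt{1+\theta^2}}\begin{pmatrix}\theta&\theta&0&0&1&-1\\1&-1&\theta&\theta&0&0\\0&0&1&-1&\theta&\theta\end{pmatrix},\qquad
B=\frac1{\sqrt{1+\theta^2}}\begin{pmatrix}1&1&0&0&-\theta&\theta\\-\theta&\theta&1&1&0&0\\0&0&-\theta&\theta&1&1\end{pmatrix}
$$

onto physical and orthogonal space. Their columns $\mathbf a_i,\mathbf b_i$ are unit vectors, and any three columns of either matrix are independent. Also $AA^T=BB^T=2$ and $AB^T=0$.

The rows $P_k\in\mathbb Z^6$ of $\sqrt{p^2+q^2}\,A$ satisfy $BP_k=0$ and $AP_k=L\hat e_k$, where $L=2\sqrt{p^2+q^2}$. We write $\varepsilon=|\theta-\tau|=O(L^{-2})$.

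A *tiling* is a continuous map $X$ from $\mathbb R^3$ to the 3-skeleton of $\mathbb Z^6$ with
$$AX(x)=x,\qquad X(x+L\hat e_k)=X(x)+P_k .$$
Its image consists of whole 3-faces $t$, which we identify with the tiles. Replacing $\theta$ by $\tau$ in $A$ deforms them into golden rhombohedra without changing the set of tilings.

Everything is counted per period. By Stokes' theorem the periods fix the number of tiles with each triple $I$ of edge directions. The total is $N=8p^3+12p^2q+12pq^2$. Summing solid angles shows that this is also the number of vertices. It is 136 for $n=3$ and 43784 for $n=7$, as in [1].

The orthogonal coordinate $y=BX$ is periodic. Its mean over the vertices is $\bar y$, and its variance is $\Omega$. Translating a tiling shifts $y$ by an element of $\Lambda=B\mathbb Z^6$, and
$$2\Delta\mathbb Z^3\subset\Lambda\subset\Delta\mathbb Z^3,\qquad \Delta=2/L .$$
The ensemble consists of all tilings with $\bar y$ in a fixed unit cell $Q$ of $\Lambda$.

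**Dodecahedra.** Let $F$ be a 4-face with set of directions $J$, center $Y$ and $y_F=BY$. Let $n_J$ be a unit normal to the two $\mathbf b_l$ with $l\notin J$. The vector $B^Tn_J$ is supported on $J$ and lies in $\ker A$. The facets of $F$ therefore split into two sets of four, each of which fills the rhombic dodecahedron $AF$. A flip exchanges the two fillings.

The inner vertex, or simpleton, lies at $y_F+\sigma D_J$, where $\sigma=\pm1$ and
$$D_J=\tfrac12\sum_{j\in J}\operatorname{sgn}(n_J\cdot\mathbf b_j)\,\mathbf b_j=d\,n_J+O(\varepsilon),\qquad d=\frac{\tau^2}{\sqrt{1+\tau^2}} .$$

**Sheets.** As in [2], spins are assigned only to the three *cubic* types, those with $n_J=\hat e_k$. For them $D_J=d_\theta\hat e_k$ exactly, with $d_\theta=(1+\theta)/\sqrt{1+\theta^2}$, and the spin is $\sigma$.

A *sheet* consists of the dodecahedra of type $k$ whose centers have the same $k$-th coordinate in both spaces. It holds $O(L^2)$ spins. For $k=1$ the two coordinates are $\Delta(pr+qs)$ and $\Delta(qr-ps)$, with integers $r=Y_1+Y_2$ and $s=Y_5-Y_6$. Hence each value of $(y_F)_k\in\Delta\mathbb Z$ belongs to two sheets per period.

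Let $N_D$ be the number of spins. For the sheet magnetization of Dotera and Steinhardt [3] we take $M=\sum_{\rm sheets}|\sum\sigma|$. The susceptibility of [1] is
$$\chi_n=\beta\,\langle N_D\rangle\operatorname{Var}(M/N_D),\qquad\beta=1/T,$$
where $M/N_D=1$ if $N_D=0$.

## 3 Energy measure

The harmonic energy of [1] is $E=N|\Omega-\Omega^{(0)}|$, where $\Omega^{(0)}$ is the variance of an ideal approximant. We have set its normalization constant to one. The specific heat is $c_{V,n}=\beta^2\operatorname{Var}(E)/N$.

We also use Strandburg's energy [6], which is measured from a fixed point $\gamma$:
$$H_\gamma=\sum_{\text{vertices}}|y-\gamma|^2=N\Omega+N|\bar y-\gamma|^2=\sum_t|y_t-\gamma|^2+\text{const}.\tag{1}$$
Here $y_t$ is the orthogonal position of the center of $t$. For the last form, share each vertex among its tiles according to solid angle. Opposite corners of a tile have equal angles, so the linear terms cancel and the remainder depends only on $I$.

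Let $\langle\cdot\rangle_\gamma$ denote the Gibbs average for $H_\gamma$ over all tilings. Put $h=n_J\cdot(y_F-\gamma)$. This quantity is constant on a sheet. We call a spin *excited* if $\sigma h>0$, and write $U$ for the number of excited spins.

**Lemma 1.** *At any temperature, condition $\langle\cdot\rangle_\gamma$ on everything except the spins of one sheet. These spins are then independent, and for $h\neq0$ each is excited with probability $f(h)=(1+e^{4\beta d_\theta|h|})^{-1}$.*

*Proof.* Two 4-faces of the same cubic type that share a facet have different $(y_F)_k$. A flip therefore neither creates nor destroys another dodecahedron of its sheet. The part of $H_\gamma$ that depends on the spins of the sheet is $2d_\theta h\sum\sigma$. ∎

**The ideal tiling.** We recall the grid construction [7,8]. Put $\Gamma=B^T\gamma/2$ and $u(z)=A^Tz+\Gamma$. The grid planes are given by $u_i(z)\in\mathbb Z+\frac12$. We take $\gamma$ generic, so that no four planes meet.

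A 3-face $t$ with center $X^t$ has a *grid point* $z_t$, defined by $u_i(z_t)=X^t_i$ for $i\in I$. Its *violation* is
$$v(t)=\max_{l\notin I}\big(|u_l(z_t)-X^t_l|-\tfrac12\big)_+ .$$
The faces with $v(t)=0$ form the ideal tiling $X_\gamma$. Its vertices are the lattice points with $y-\gamma$ in the triacontahedron $\mathcal A=B[-\frac12,\frac12]^6$.

Write $[\,\cdot\,]$ for the uniform average over $\gamma\in Q$. Since $X_\gamma$ has $N$ vertices,
$$\Big[\sum_{X\in\mathbb Z^6/\text{periods}}\varphi(BX-\gamma)\Big]=\frac N{\operatorname{vol}\mathcal A}\int\varphi .\tag{2}$$
The same formula holds for the centers of faces of a given type.

Projection tilings are known to arise from convex liftings [9,10]. We use
$$\Phi(X)=|X-\Gamma|^2+\sum_i\{X_i\}(1-\{X_i\}),$$
where braces denote fractional parts. This function is convex, and affine on each unit cube.

Let $R(u_i)$ be the integer nearest to $u_i$, or the interval between the two nearest integers at a tie. Then $2(u-\Gamma)$ is a subgradient of $\Phi$ at $X$ exactly when $X_i\in R(u_i)$ for all $i$. On an ideal tile, $2A^Tz_t$ is thus a subgradient, so $X_\gamma(x)$ minimizes $\Phi$ on the fiber $AX=x$. It follows that
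$$e(t)=2\alpha\int_{At}\big(\Phi(X(x))-\Phi(X_\gamma(x))\big)\,dx,\qquad \alpha=\tfrac12\tau\sqrt{1+\tau^2},$$
is nonnegative and vanishes on ideal tiles. Here $X(x)$ is the lift of $x$ to $t$.

**Lemma 2.**

(a) *We have $e(t)\ge c\,v(t)$ and $e(t)\ge c|y_t-\gamma|^2-C$.*

(b) *If a point has different lifts in $t$ and in an ideal tile $t_0$, then $|z_t-z_{t_0}|\le Cv(t)$.*

*Proof.* (a) Let coordinate $l$ realize the violation. Start in the central half of $t$ and move along the vector of $\ker A$ supported on $I\cup\{l\}$, changing $X_l$ towards $u_l(z_t)$. For a distance bounded below, $\Phi$ decreases at rate $2v(t)$ per unit of $X_l$. This gives the first bound. The second follows from $|X-\Gamma|^2=\frac12|x|^2+\frac12|y-\gamma|^2$ and the boundedness of $\mathcal A$.

(b) Let $\xi=X-X^0\in\ker A$ be the difference of the lifts, and put $u=u(z_t)$, $u^0=u(z_{t_0})$. Changing each $u_i$ by at most $v(t)$ gives $u'$ with $X_i\in R(u_i')$. Since $R$ is monotone and $\xi\cdot(u-u^0)=0$,
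$$\sum_i|\xi_i|\,|u_i'-u_i^0|=\xi\cdot(u'-u)\le v(t)\,|\xi|_1 .$$
Any three coordinates determine a vector of $\ker A$, so at least four of the $|\xi_i|$ exceed $c|\xi|_1$. For these indices $|\mathbf a_i\cdot(z_t-z_{t_0})|\le Cv(t)$, which proves (b). ∎

**The variance as a sum of local costs.** The sum $\sum e(t)$ weights tiles by their volume, whereas (1) weights them equally. We now show that the difference is essentially a total derivative.

Order each $I$ so that $\det A_I>0$. At $\theta=\tau$, the pair $(\det A_I,\det B_I)$ equals $(1+\tau^2)^{-3/2}$ times either $(2\tau^2,-2\tau)$ or $(2\tau,2\tau^2)$. With $\alpha'=\sqrt{1+\tau^2}/(2\tau^2)$, both cases give
$$w_I:=\alpha\det A_I+\alpha'\det B_I=1+O(\varepsilon).$$
The form $(|y-\gamma|^2-\frac14)\,dy_1dy_2dy_3$ is exact on the torus, and its integral over $t$ is $\det B_I\,|y_t-\gamma|^2$. These terms therefore sum to zero for every tiling.

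Put $g(t)=(1-w_I)|y_t-\gamma|^2$. We obtain
$$H_\gamma(X)-H_\gamma(X_\gamma)=\sum_{t\in X}\big(e(t)+g(t)\big)-\sum_{t\in X_\gamma}g(t),\qquad |g(t)|\le C\varepsilon|y_t-\gamma|^2.\tag{3}$$

**Proposition 3.** *Let $\Omega_0=\frac7{10}+\frac{6\sqrt5}{25}=1.2366\ldots$ Every tiling has $\Omega\ge\Omega_0-CL^{-2}$. Moreover $H_\gamma(X_\gamma)=N\Omega_0+O(L)$ uniformly in $\gamma$, and $\Omega^{(0)}=\Omega_0+O(L^{-2})$.*

*Proof.* Let $G(\gamma)$ be the minimum over tilings of $\alpha\sum_t\det A_I\,|y_t-\gamma|^2$. It is attained at $X_\gamma$. The function $G$ is $\Lambda$-periodic and is a minimum of quadratics with Hessian $2\alpha L^3$. At a minimum point of $G$, the touching quadratic has zero gradient. Hence $G$ oscillates by at most $CL^3\Delta^2=O(L)$.

As in (3), $H_\gamma(X_\gamma)=G(\gamma)+\text{const}+O(\varepsilon N)$. By (2), its average is $N$ times the mean of $|y|^2$ over $\mathcal A$. At $\theta=\tau$ the triacontahedron consists of 30 pyramids of height $d$ over unit rhombi, so this mean is $\frac35(d^2+\frac16)=\Omega_0$. This proves the estimate of $H_\gamma(X_\gamma)$.

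Lemma 2(a) gives $e+g\ge-C\varepsilon$, so $H_\gamma(X)\ge N\Omega_0-CL$ by (3). Letting $\gamma\to\bar y$ proves the lower bound on $\Omega$. The upper bound on $\Omega^{(0)}$ follows from $N\Omega\le H_\gamma$. ∎

Reference [1] reports tilings with a smaller variance than the ideal one. Proposition 3 shows that their advantage is at most $O(L^{-2})$.

## 4 Excitations at low temperature

From now on we assume
$$K\frac{\ln L}{L}\le T\le T_0,\tag{4}$$
with $K$ a large constant and $T_0$ a small one. Then $L$ is large, $\beta\varepsilon=O(1/L)$ and $\varepsilon=O(T^2)$.

There is no energy gap above the ideal tiling, so the cheap excitations must be summed exactly. Fix $\delta_0<1/200$, and link two ideal tiles if their grid points are within $\delta_0$ of each other. A *block* is the union of the closed tiles in a connected component.

A ball of radius $1/4$ meets at most one plane of each family, so it contains at most 20 grid points. A block therefore has at most 20 tiles and bounded diameter. The graph of touching blocks has bounded degree.

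Fix $\delta\ll\delta_0$. Call a tile *soft* if $e(t)\le\delta$, and *hard* otherwise. A *soft filling* of a block $b$ consists of soft tiles and agrees with $X_\gamma$ on $\partial b$. Each block has a bounded number of soft fillings.

Give each tiling the weight $\exp\sum_t(-\beta e(t)+V(t))$, where $V$ may be complex and
$$|V(t)|\le\eta\,(1+|y_t-\gamma|^2)$$
for a small constant $\eta$. Let $Z[V]$ be the total weight, and let $z_b[V]$ be the total weight of the soft fillings of $b$. The *product measure* fills the blocks independently with these weights. A *local observable* is a bounded function of $X$ in a ball of fixed radius.

**Lemma 4.**

(a) *$Z[V]\ne0$, and $\ln Z[V]=\sum_b\ln z_b[V]+O(Ne^{-c\beta})$.*

(b) *The joint cumulant of up to four local observables is bounded. It differs from its value in the product measure by $O(e^{-c\beta-c\ell})$, where $\ell$ is the diameter of the union of their supports.*

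*All these quantities are analytic in $V$.*

*Proof.* Call a block *active* if it meets a hard tile. A *polymer* is a connected component of the active blocks.

Suppose $x$ lies in two blocks and in no hard tile. Then $X(x)=X_\gamma(x)$, since otherwise Lemma 2 would link all ideal tiles containing $x$. Thus $X=X_\gamma$ on the boundary of every polymer and of every inactive block. No tile crosses such a boundary, because a tile that agrees with $X_\gamma$ at an interior point is ideal.

The polymers and the inactive blocks can therefore be filled independently, and
$$Z[V]=\prod_bz_b\sum_{\text{non-touching families}}\ \prod_{\mathcal P}w(\mathcal P).$$
Here $w(\mathcal P)$ is the weight of the fillings of $\mathcal P$ that activate exactly its blocks, divided by $\prod_{b\in\mathcal P}z_b$.

For small $\eta$ we have $\operatorname{Re}z_b\ge\frac12$, because the ideal filling has $e=0$ and $V$ is small on soft tiles. Hard tiles satisfy $e(t)\ge c(1+|y_t-\gamma|^2)$. A filling of a polymer with $m$ blocks has at most $Cm$ tiles, of which at least $cm$ are hard. Summing over all sets of faces that project into $\mathcal P$ gives
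$$|w(\mathcal P)|\le C^me^{-c\beta m}\prod_{At\subset\mathcal P}\big(1+e^{-\beta e(t)/2}\big)\le e^{-c'\beta m}.$$
The last step uses the quadratic growth of $e$.

We apply the Kotecký–Preiss theorem [11] in the following form. Suppose that, on a graph of bounded degree, $\sum_{\mathcal P\ni b}|w(\mathcal P)|e^{2|\mathcal P|}$ is below a small constant for every $b$. Then the polymer sum is nonzero, and its logarithm is an absolutely convergent sum over clusters, analytic in the weights. The clusters meeting a given block have a bounded sum, even when weighted exponentially in their size.

The hypothesis still holds if every active block receives a factor $\zeta$ with $|\zeta|\le e^{c\beta}$, for small $c$. The logarithm is then $O(N)$ and vanishes at $\zeta=0$. Schwarz's lemma gives (a).

For (b), insert $\prod_j(1+\lambda_j\varphi_j)$, where the $\varphi_j$ are the observables. Expand the product, and adjoin the blocks meeting the support of each chosen $\varphi_j$ to the polymers. The hypothesis of [11] persists for small fixed $|\lambda_j|$.

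The cumulant is the mixed first derivative of the logarithm at $\lambda=0$, so it is bounded by Cauchy's estimate. Its value at $\zeta=0$ is the cumulant in the product measure. Every other contributing cluster connects all the supports, so it has at least $\max(1,c\ell-C)$ active blocks. Schwarz's lemma finishes the proof. ∎

Define
$$Z(\beta,\gamma)=\sum_Xe^{-\beta(H_\gamma-N\Omega^{(0)})}.$$
By (1) and (3), Lemma 4 applies to it with $V=-\beta g$. Complex shifts of $\beta$ by at most $c$, and of $\gamma$ by at most $cT$, can also be absorbed into $V$. Hence $\ln Z$ is analytic and $O(N)$ in these neighborhoods, and averages of local observables are analytic and bounded there.

The next lemma identifies the flips as two-level systems with density of states
$$\rho=\frac3{4d^2}=\frac{3\sqrt5}{4\tau^3}.$$
A linear specific heat from such systems is familiar from glasses [12]. Let $U_{\le s}$ count the excited spins with $|h|\le s$.

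**Lemma 5.** *In the range (4),*
$$[\ln Z]=\tfrac{\pi^2}{12}\rho NT+O(NT^2+\beta L),\qquad [\beta^2\operatorname{Var}_\gamma H_\gamma]=\tfrac{\pi^2}{6}\rho NT+O(NT^2),\tag{5}$$
$$[\operatorname{Var}_\gamma U]=\tfrac1{10}\rho NT+O(NT^2),\qquad [\langle U_{\le s}\rangle_\gamma]=\frac{3N}{5d}\int_0^sf(h)\,dh+O(NT^2),\tag{6}$$
$$[\langle N_D\rangle_\gamma]=\frac N{5\tau^3}+O(NT).\tag{7}$$

*Proof.* By Lemma 4 we may work in the product measure. For the energy variance this uses Cauchy's estimate in $\beta$.

*Geometry of a flip.* The four planes $u_j=Y_j$ of a 4-face $F$ obey
$$\sum_{j\in J}(n_J\cdot\mathbf b_j)\,(u_j(z)-Y_j)=-h.$$
They bound a tetrahedron of size comparable to $|h|$, whose corners are the grid points of the facets of $F$. The facets with $\sigma h>0$ have violation at least $|h|$. For small $|h|$, the opposite facets have no greater violation than these.

An excited dodecahedron made of soft tiles thus has $|h|\le C\delta$, and all eight facets have $v\le C\delta$. At each interior point one of its two fillings differs from $X_\gamma$. By Lemma 2(b) it lies in a single block. Hence $U$, like the energy, is a sum of independent block variables.

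*Density of flips.* The face $F$ is a dodecahedron of $X_\gamma$ when $|u_l-Y_l|<\frac12$ on its tetrahedron for both $l\notin J$. At fixed small $h$, this confines $y_F-\gamma$ to a translate of a face of $\mathcal A$, less a rim of width $O(|h|)$.

At $\theta=\tau$ the volume of $\mathcal A$ is $10d$ times the area of a face. By (2), the mean number of ideal dodecahedra of each type per unit of $|h|$ is therefore
$$\frac N{5d}\big(1+O(|h|+\varepsilon)\big).\tag{8}$$
Flipping one of them costs $4d|h|+O(\varepsilon)$. The 15 types together have density of states $\rho N$ at zero energy.

*Reduction to single flips.* The planes of a block $b$ are those within $1/4$ of a chosen grid point of $b$. Let $r_b$ be the second smallest $|h|$ among quadruples of these planes, capped at 1. If there are fewer than two quadruples, put $r_b=1$.

Different quadruples have non-parallel normals $n_J$. The condition $r_b\le s<1$ therefore confines a bounded vector $y_t-\gamma$ to one of boundedly many intersections of two transverse slabs of width $2s$. By (2),
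$$[\#\{b:r_b\le s\}]\le CNs^2,\qquad\text{so}\qquad\Big[\sum_be^{-c\beta r_b}\Big]\le CNT^2.\tag{9}$$

Consider a filling of $b$ with $\sum e(t)=s<c\,r_b$, and a non-ideal tile $t$ in it. By Lemma 2, the three planes of $t$ and its violated plane are planes of $b$, and they form a quadruple with $|h|\le Cs$. For small $c$ this is the unique smallest quadruple. No fifth plane comes within $Cs$ of its tetrahedron, since that would give a second quadruple with $|h|<r_b$.

The quadruple thus defines an ideal dodecahedron $F_b$, and $t$ belongs to its other filling. By continuity of $X$, the filling of $b$ is the ideal one with $F_b$ flipped. It has no other excited dodecahedron.

Conversely, an ideal dodecahedron with a tile in $b$ and $|h|<c\,r_b$ is $F_b$, and its flip is a soft filling.

It follows that each quantity in (5) and (6) equals its value for independent flips of the ideal dodecahedra, up to $O(e^{-c\beta r_b})$ per block. By (9) these errors total $O(NT^2)$. The shifts $O(\varepsilon)$ of the flip energies contribute $O(\beta\varepsilon\cdot NT)=O(NT^2)$. The term $O(\beta L)$ in (5) is the ideal energy from Proposition 3.

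Now integrate with the density (8), using
$$\int_0^\infty\ln(1+e^{-x})\,dx=\frac{\pi^2}{12},\qquad\int_0^\infty\frac{x^2e^x\,dx}{(1+e^x)^2}=\frac{\pi^2}6,\qquad\int_0^\infty\frac{e^x\,dx}{(1+e^x)^2}=\frac12 .$$
Only 3 of the 15 types enter $U$. This gives (5) and (6).

Finally, the simpleton frequency of the ideal icosahedral tiling is $\tau^{-3}$ [13], shared equally among the 15 types. It changes by $O(\varepsilon)$ in the approximant. The mean number of non-ideal blocks is $O(NT)$ by (8) and (9). This gives (7). ∎

## 5 Results

**Theorem.** *There are constants $T_0>0$ and $K$ such that the following holds for the harmonic energy $E$.*

(a) *Uniformly for $K(\ln L)/L\le T\le T_0$,*
$$c_{V,n}(T)=\frac{\pi^2\sqrt5}{8\tau^3}\,T+O(T^2).$$
*As $n\to\infty$, the free energy per vertex and the specific heat converge to real-analytic functions on $(0,T_0)$.*

(b) *In the same range,*
$$\chi_n(T)=\left(\frac{3\sqrt5}2+\frac{2d^3}{15\,L\,T^3}\right)\big(1+o(1)\big),\tag{10}$$
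*where $o(1)\to0$ as $T\to0$, uniformly in $n$.*

The three constants are approximately $0.651$, $3.354$ and $0.348$.

### 5.1 The center of mass

We first use the energy $E'=N(\Omega-\Omega^{(0)})$, without the absolute value. A Gaussian integration of (1) gives its partition function:
$$Z'(\beta)=\Big(\frac{\beta N}\pi\Big)^{3/2}\int_QZ(\beta,\gamma)\,d\gamma .\tag{11}$$
For translation-invariant observables, the ensemble is thus a mixture of the measures $\langle\cdot\rangle_\gamma$, with weight $Z(\beta,\gamma)$.

Suppose a function is $2\Delta$-periodic in some components of $\gamma$, and is analytic and $O(N)$ for $|\operatorname{Im}\gamma|\le cT$. Its Fourier coefficients at wave vector $\mathbf k$ are $O(Ne^{-cT|\mathbf k|})$, and nonzero wave vectors have $|\mathbf k|\ge\pi L/2$. For large $K$, it therefore differs from its mean over these components by
$$O(Ne^{-cLT})=O(L^{-20}).\tag{12}$$
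Applied to $\ln Z$, this shows that $\gamma$ is uniformly distributed up to a factor $1+O(L^{-20})$. It also gives
$$\ln Z'=\tfrac32\ln(\beta N/\pi)+\ln\operatorname{vol}Q+[\ln Z]+O(L^{-20}),\tag{13}$$
including for the complex values of $\beta$ allowed above.

We now restore the absolute value. On the set of tilings with $E'<0$, Proposition 3 gives $|E'|\le CL$. This set has at most $Z'(2\beta)$ elements. After doubling $K$, equations (5) and (13) bound its probability, for either energy, by
$$C\,e^{C\beta L}\,\frac{Z'(2\beta)}{Z'(\beta)}\le e^{-cNT}\le e^{-c'L^2}.$$
All our observables are bounded by powers of $L$. We may therefore use $E'$ in place of $E$.

### 5.2 Specific heat

Differentiate (13) twice in $\beta$, and use (5) and $1/N=O(T^3)$. This gives $c_{V,n}=\pi^2\rho T/6+O(T^2)$, which is the formula in (a).

For convergence, fix a real $\beta$ and share each block term and each cluster in Lemma 4 equally among its ideal tiles. By (2), $[\ln Z]/N$ becomes, up to $o(1)$, a sum of integrals over $y_t-\gamma$ of a uniformly convergent series. Each term depends on a finite part of the grid.

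Choose $\delta$ and $\delta_0$ outside a countable set. Then, for almost every $y_t-\gamma$, none of the inequalities defining blocks and soft tiles is an equality at $\theta=\tau$. Each term therefore converges as $\theta\to\tau$, and so does $[\ln Z]/N$, by dominated convergence.

These functions are uniformly bounded in a complex neighborhood of each $\beta>1/T_0$. Vitali's theorem gives an analytic limit and convergence of the derivatives. This proves (a).

### 5.3 Susceptibility

Norms and variances without a subscript refer to the joint distribution of $\gamma$ and the tiling. Put $W=(N_D-M)/2$, the number of spins in the minority of their sheet.

**Step 1: $W$ is close to $U$.** If a sheet $S$ has $N_S$ spins, of which $U_S$ are excited, put $G_S=(2U_S-N_S)_+$. Then $U-W=\sum_SG_S$.

Let $m=\tanh(2\beta d_\theta|h|)$. By Lemma 1 and Hoeffding's inequality, the conditional mean of $G_S^2$ is at most
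$$2N_Se^{-m^2N_S/2}\le C\min(L^2,m^{-2}).$$
The values of $h$ are spaced by $\Delta$. Summing the square roots over the sheets with $|h|\le CT\ln L$ gives $O(L\ln L)$. For the other sheets we use $\langle G_S^2\rangle_\gamma\le CL^4f(h)$, and their total is $O(1)$. Hence
$$\|U-W\|_2=O(L\ln L).\tag{14}$$

**Step 2: the dependence on $\gamma$.** Consider the mean number of dodecahedra of type $k$ with $(y_F)_k=0$. It is a sum of $O(L^2)$ averages of local observables, and it is periodic in the other two components of $\gamma$. By (12) it is a function $\nu$ of $h=-\gamma_k$ alone, up to $O(L^{-20})$.

Cauchy's estimate gives $|\nu^{(j)}|\le CL^2\beta^j$ for $j\le3$. By cyclic symmetry $\nu$ is the same for the three axes. Translation covariance and Lemma 1 now give
$$\langle U\rangle_\gamma=\sum_{k=1}^3\ \sum_{h\in\Delta\mathbb Z-\gamma_k}\nu(h)f(h)+O(L^{-18}).\tag{15}$$

To find $\nu(0)$, restrict the sum to $|h|\le s=T^{3/2}$ and average over $\gamma$. The result is $3\Delta^{-1}\int_{-s}^s\nu f$. Comparison with (6) yields
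$$\nu(0)=\frac{N\Delta}{10d}\big(1+O(\sqrt T)\big).$$

The function $\nu f$ is continuous, and smooth away from $h=0$. There its first derivative jumps by $-2\beta d_\theta\nu(0)$. The jump of its second derivative and the integral of the modulus of its third are $O(L^2\beta^2)$. Its Fourier transform at frequency $\omega$ is therefore
$$\frac{2\beta d_\theta\nu(0)}{\omega^2}+O\Big(\frac{L^2\beta^2}{|\omega|^3}\Big).$$
Poisson summation of (15) gives
$$\langle U\rangle_\gamma=\text{const}+\beta d_\theta\nu(0)\Delta\sum_{k=1}^3B_2\big(\{\gamma_k/\Delta\}\big)+O(\beta^2),$$
where $B_2(x)=x^2-x+\frac16$.

The oscillating term has order $\beta L$, which dominates $\beta^2$ in the range (4). For uniform $\gamma\in Q$ the three arguments are independent and uniform, and $B_2$ has variance $1/180$. Adding the variance at fixed $\gamma$ from (6), we obtain
$$\operatorname{Var}U=\Big(\frac{\rho NT}{10}+\frac{\beta^2N^2\Delta^4}{6000}\Big)\big(1+o(1)\big).\tag{16}$$
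This has order $L^3T+L^2/T^2\ge L^{8/3}$. By (14), $\operatorname{Var}W$ has the same asymptotics.

**Step 3: division by $N_D$.** By (12), $\langle N_D\rangle_\gamma$ is independent of $\gamma$ up to $O(L^{-20})$. By Lemma 4(b), the cumulants of $N_D$ and $U$ at fixed $\gamma$ are $O(N)$ up to fourth order. By (15), $\langle U\rangle_\gamma=O(NT)$. Hence
$$\|N_D-\langle N_D\rangle\|_4=O(\sqrt N),\qquad\|W\|_4\le\|U\|_4=O(NT).$$
The event $N_D<\langle N_D\rangle/2$ has probability $O(N^{-2})$, so $\|W/N_D\|_4=O(T)$. Hölder's inequality gives
$$\Big\|\langle N_D\rangle\frac W{N_D}-W\Big\|_2=\Big\|\frac W{N_D}\big(\langle N_D\rangle-N_D\big)\Big\|_2=O(T\sqrt N).$$
This is negligible compared with $\sqrt{NT}$. Since $M/N_D=1-2W/N_D$,
$$\chi_n=\frac{4\beta\operatorname{Var}U}{\langle N_D\rangle}\big(1+o(1)\big).$$
Inserting (7), (16), $\Delta=2/L$ and $N/L^3\to5d^3/(2\tau^3)$ gives (10). ∎

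### 5.4 Consequences

At $T=K(\ln L)/L$, equation (10) gives
$$\chi_n\asymp\frac{L^2}{(\ln L)^3}\asymp\frac{N^{2/3}}{(\ln N)^3}.$$
For large $n$, the susceptibility is smaller than this value throughout $2K(\ln L)/L\le T\le T_0$. The low-temperature peak therefore diverges and moves to zero, as the simulations of [1] suggested. Since $L\asymp\tau^n$, its growth is eventually exponential in the generation. The linear growth in $n$ seen there for $n\le7$ cannot persist.

If the thermodynamic limit is taken first, then
$$\lim_{T\to0}\ \limsup_{n\to\infty}\chi_n(T)=\lim_{T\to0}\ \liminf_{n\to\infty}\chi_n(T)=\frac{3\sqrt5}2 .$$
By Lemma 4(b), the correlation length at fixed $\gamma$ also stays bounded as $T\to0$. Neither quantity signals a critical point.

Step 2 shows where the divergence comes from. Whenever $\gamma$ crosses the orthogonal position of a sheet, the majority spin of that sheet reverses and the mean of $M$ has a kink. These kinks dominate the bulk fluctuations only for $T\lesssim L^{-1/3}$.

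We have not evaluated $T_0$ and $K$, so we make no numerical comparison with the samples of [1]. The theorem does not cover $T>T_0$ or $T<K(\ln L)/L$, and it does not address self-diffusion.
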